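\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\small COULOMB SINGULARITY IN TUNNELLING THROUGH AN IMPURITY\\
AT ARBITRARY COUPLING TO THE TIP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The threshold current through a deep impurity level is analyzed to all orders
in the Coulomb interaction and in the coupling to the tip. Closed expressions
are obtained, with error bounds uniform in voltage and temperature. It is shown
that slow relaxation turns the edge singularity into a plateau, and that the
current maximum moves away from the threshold as a fractional power of the
relaxation time.
\end{abstract}

An electron which tunnels from a localized state into a metal leaves a hole
behind, and the conduction electrons respond to this hole as they do in X-ray
absorption. The resulting power-law peak of the current was predicted by Matveev
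and Larkin~\cite{ML} and has been observed~\cite{Geim,Frahm}. Their theory is of
the lowest order in the tunnelling rate $\gamma_t$ between the level and the
metal. Arseyev, Maslova, Panov and Savinov~\cite{AMPS} pointed out that a deep
impurity under an STM tip is in the opposite regime: $\gamma_t$ is much larger
than the rate $\gamma$ at which the semiconductor refills the level. They summed
the leading Coulomb logarithms and found a similar peak, of width
$\gamma+\gamma_t$.

Later work used kinetic equations with golden-rule rates~\cite{RN}, the
renormalization group for weak interaction~\cite{RG}, and many-body scattering
states~\cite{MA}. Exact currents are known at special interaction strengths: for
perfect screening by one channel~\cite{PL}, and for the self-dual junction with
the level in the middle of the bias window~\cite{BSS}. To our knowledge, no
controlled expression exists for a generic interaction when tunnelling is not
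weak. In the present paper the problem is reduced exactly to a linear equation
with a positive dissipative part. This gives the characteristic for slow
relaxation, Eq.~(\ref{main}), the position and height of its maximum,
Eq.~(\ref{peak}), and two-sided bounds on the threshold current for any ratio of
the rates, Eq.~(\ref{thr}).

We start from the Hamiltonian of Ref.~\cite{AMPS} for a spin-polarized level:
\begin{equation}
\hat H=\hat H_{tip}+\hat H_{sem}+\varepsilon_d d^\dagger d
+\Big(\sum_k T_{kd}c^\dagger_{k0}d+\sum_p T_{pd}c^\dagger_p d+h.c.\Big)
+\hat n\sum_{kk'\alpha}W_\alpha c^\dagger_{k\alpha}c_{k'\alpha}.
\end{equation}
Here $\hat n=1-d^\dagger d$ is the number of holes on the impurity. Electrons
tunnel into one channel of the tip, $\alpha=0$, while all channels, with both
spins, screen the hole. The bands are wide, that is, their width $D$ exceeds all
other energies. The semiconductor states near $\varepsilon_d$ are filled. They
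can then be eliminated exactly, and give a Lindblad term with the jump operator
$\sqrt\gamma\,d^\dagger$~\cite{GP,PL}. With $e=\hbar=1$ the current is
\begin{equation}\label{I}
I=\gamma n,\qquad n=\langle\hat n\rangle,
\end{equation}
so it never exceeds $\gamma$.

Bosonization and a canonical transformation~\cite{SS} absorb the Coulomb term
into the tunnelling operator. The tip and the impurity are then described by
\begin{equation}\label{H}
\hat H_0+\epsilon\hat n+\hat H_T,\qquad
\hat H_T=\Delta(\sigma^+F_++\sigma^-F_-).
\end{equation}
The operator $\sigma^+$ creates the hole, and $\epsilon=eV-\varepsilon_d$ is the
distance from the renormalized threshold. The junction is open for $\epsilon<0$.
The free evolution of $F_+$ and $F_-=F_+^\dagger$ is given, for later times
standing to the left, by
\begin{equation}\label{FF}
\begin{gathered}
F_q(t)F_{q'}(t')=e^{i\pi aqq'}F_{q'}(t')F_q(t),\\
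\langle\cdots F_{q_2}(t_2)F_{q_1}(t_1)\rangle=
\prod_{i<j}\Big[\frac{i\sinh\pi T(t_j-t_i)}{\pi T}\Big]^{aq_iq_j}
\quad\Big(\sum_i q_i=0\Big).
\end{gathered}
\end{equation}
The phase shifts $\delta_\alpha$ of the hole potential enter only through
$a=(1-\delta_0/\pi)^2+\sum_{\alpha\ne0}(\delta_\alpha/\pi)^2$. We assume
$0<a<1$, which is the whole range of an enhanced singularity between perfect
screening ($a=0$) and free electrons ($a=1$). Since
$\Delta^2\sim\gamma_tD^{1-a}$, the renormalized tunnelling rate is
\[
\gamma_*=\Delta^{2/(2-a)}\sim D(\gamma_t/D)^{1/(2-a)} .
\]
Below, $C$ and the constants in $O(\cdot)$ and $\asymp$ depend on $a$ only.

Let us expand $\hat n(t)$ in $\hat H_T$, going backwards in time. Let $\mathcal O$
be the product of the operators $F$ already collected at times later than $s$.
Its total charge $\sum q_i$ is zero when it multiplies $1$ or $\hat n$, and
$\pm1$ when it multiplies $\sigma^\pm$. By (\ref{FF}) a neutral $\mathcal O$
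commutes with $\hat H_T(s)$, and
\[
\begin{aligned}
i[\hat H_T(s),\hat n\mathcal O]&=i\Delta\,\mathcal O\,[\sigma^-F_-(s)-\sigma^+F_+(s)],\\
i[\hat H_T(s),\sigma^-\mathcal O]&=i\Delta\,\mathcal O F_+(s)\,[(1+e^{i\pi a})\hat n-1],\\
i[\hat H_T(s),\sigma^+\mathcal O]&=i\Delta\,\mathcal O F_-(s)\,[e^{i\pi a}-(1+e^{i\pi a})\hat n].
\end{aligned}
\]
Between these events $\hat n\mathcal O$ decays at the rate $\gamma$, and
$\sigma^\mp\mathcal O$ at the complex rate $z_\pm=\gamma/2\pm i\epsilon$. A
neutral $\mathcal O$ alone does not decay, because it also commutes with the
screening cloud attached to $d^\dagger$. The average (\ref{FF}) supplies a phase
$e^{-i\pi a/2}$ for each pair of vertices. Two successive steps through
$\sigma^\mp$ therefore replace $\hat n$ by $g^2(\beta_\pm-\hat n)$, where
\[
g^2=2\Delta^2\cos\frac{\pi a}2,\qquad
\beta_\pm=\frac{e^{\mp i\pi a/2}}{2\cos(\pi a/2)} .
\]
For an initially filled impurity we obtain
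\begin{multline}\label{ser}
n(t)=\sum_{l\ge1}(-1)^{l-1}g^{2l}\sum_{\xi_1\dots\xi_l=\pm}\beta_{\xi_1}
\int\limits_{0<t_1<\dots<t_{2l}<t}\!\!d^{2l}t\;
\prod_{i<j}\Big[\frac{\sinh\pi T(t_j-t_i)}{\pi T}\Big]^{aq_iq_j}\\
\times\prod_{r=1}^l e^{-z_{\xi_r}(t_{2r}-t_{2r-1})-\gamma(t_{2r+1}-t_{2r})},
\end{multline}
with $q_{2r-1}=-q_{2r}=\xi_r$ and $t_{2l+1}=t$. This is the usual expansion of
the Ohmic two-state system~\cite{Leggett}, with damping added. Such series have
been rewritten as Bloch equations in a classical random field~\cite{LLI}. We use
instead the standard oscillator representation of vertex operators (see, e.g.,
\cite{BLZ}), because it makes the dissipative part explicit.

For $T>0$ introduce Bose modes $b_m$ with $\omega_m=2\pi Tm$, $m\ge1$, and an
integer charge $Q$ which is raised by $e^{i\theta}$. With $f_m=\sqrt{a/m}$ put
\[
h=\sum_m\omega_mb_m^\dagger b_m+\pi TaQ^2,\qquad
U_q=(2\pi T)^{a/2}e^{iq\theta}e^{q\sum f_mb_m^\dagger}e^{-q\sum f_mb_m},
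\]
so that $U_-=U_+^\dagger$. Let $\Omega$ be the vacuum with $Q=0$. Since
$\sum f_m^2e^{-\omega_mt}=-a\ln(1-e^{-2\pi Tt})$, normal ordering shows that
$\langle\Omega,\cdots U_{q_2}e^{-h(t_2-t_1)}U_{q_1}\Omega\rangle$ equals the
first product in (\ref{ser}). Let $\Psi=(\psi_0,\psi_+,\psi_-)$ have components
with $Q=0,+1,-1$. Then $n(t)=\langle\Omega,\Psi(t)\rangle$, and (\ref{ser}) is
the iteration of
\begin{equation}\label{L}
\begin{gathered}
\dot\Psi=-L\Psi+B,\qquad\Psi(0)=0,\qquad
B=g\,(0,\ \beta_+U_+\Omega,\ \beta_-U_-\Omega),\\
L=A+i\epsilon Q+gJ,\qquad A=h+\gamma(1-Q^2/2),\\
J\Psi=(-U_-\psi_+-U_+\psi_-,\ U_+\psi_0,\ U_-\psi_0).
\end{gathered}
\end{equation}
The essential point is that $J$ is anti-Hermitian. The Hermitian part of $L$ is
thus the positive operator $A$, however strong the tunnelling is.

We need a bound on $U_q$. Take $M\ge2\pi T$, let $P$ project on $h\le M$, and
put $N=\lfloor M/2\pi T\rfloor$. If $\psi=P\psi$, the modes $m>N$ are empty, and
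\begin{equation}\label{fact}
U_q\psi=\lambda\,(S_q\psi)\otimes e^{q\sum_{m>N}f_mb_m^\dagger}|0\rangle,\qquad
S_q=e^{iq\theta}e^{q\sum_{m\le N}f_m(b_m^\dagger-b_m)} .
\end{equation}
Here $S_q$ is unitary, and $\lambda^2=(2\pi T)^a\exp\sum_{m\le N}f_m^2$ lies
between $M^a$ and $(3M)^a$. Hence $\|PU_qP\|\le(3M)^{a/2}$. Using this at larger
$M$, we see that the block of $U_q$ between the shells $h+M\sim2^iM$ and
$h+M\sim2^jM$ has norm at most $CM^{a/2}2^{(i+j)a/2}$. The sum of
$2^{-(i+j)(1-a)/2}$ converges, so
\begin{equation}\label{form}
\|U_q\Psi\|_-\le CM^{a/2-1}\|\Psi\|_+,\qquad
\|\Psi\|_\pm\equiv\|(h+M)^{\pm1/2}\Psi\| .
\end{equation}
As $M$ is arbitrary, $J$ is a form perturbation of $h$ with zero relative bound.
Therefore $e^{-tL}$ is entire in $g$~\cite{Kato}, and (\ref{ser}) converges for
all $g$ and $t$. Since $A\ge\gamma/2$, the solution tends exponentially to the
stationary one:
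\begin{equation}\label{exact}
I=\gamma\,\langle\Omega,L^{-1}B\rangle .
\end{equation}
These bounds are uniform as $T\to0$, and each term of (\ref{ser}) has a limit.
All estimates below therefore hold at $T=0$ as well.

Equation (\ref{exact}) comes with an error estimate. Put $\Psi=L^{-1}B$ and
$\tilde\Psi=(L^\dagger)^{-1}\Omega$. Take any trial vectors $\Psi^0$,
$\tilde\Psi^0$, with residuals $R=B-L\Psi^0$ and
$\tilde R=\Omega-L^\dagger\tilde\Psi^0$. The real part of
$\langle\Psi-\Psi^0,R\rangle$ equals $\|A^{1/2}(\Psi-\Psi^0)\|^2$, and similarly
for $\tilde\Psi$. Thus
\begin{equation}\label{en}
\|A^{1/2}(\Psi-\Psi^0)\|\le\|A^{-1/2}R\|,\qquad
\|A^{1/2}(\tilde\Psi-\tilde\Psi^0)\|\le\|A^{-1/2}\tilde R\| .
\end{equation}
From $n=\langle\Omega,\Psi^0\rangle+\langle\tilde\Psi,R\rangle$ we then get
\begin{equation}\label{var}
\big|n-\langle\Omega,\Psi^0\rangle-\langle\tilde\Psi^0,R\rangle\big|
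\le\|A^{-1/2}\tilde R\|\,\|A^{-1/2}R\| .
\end{equation}

Let us first apply this to the golden-rule approximation. Define
\begin{equation}\label{k}
\begin{gathered}
K(z)=\langle U_q\Omega,(h+z)^{-1}U_q\Omega\rangle=
(2\pi T)^{a-1}\Gamma(1-a)\frac{\Gamma(\frac a2+\frac z{2\pi T})}{\Gamma(1-\frac a2+\frac z{2\pi T})},\\
k=2g^2\,{\rm Re}\,K(z_+),\qquad k_{out}=2g^2\,{\rm Re}\,[\beta_+K(z_+)] .
\end{gathered}
\end{equation}
Here $k_{out}$ is the rate of tunnelling from the impurity to the tip, and $k$
is the sum of the rates in both directions. At $T=0$,
\begin{equation}\label{kout}
k_{out}=2\Delta^2\Gamma(1-a)|z_+|^{a-1}\sin[(1-a)\phi],\qquad
\phi={\rm arccot}(2\epsilon/\gamma).
\end{equation}
Up to normalization, this is the current of Ref.~\cite{AMPS} if $1-a=2|W|\nu$,
with $\nu$ the density of states, and if $\gamma/2$ is replaced by
$\gamma+\gamma_t$. For $\gamma_t\gg\gamma$ that expression exceeds the limit set
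by (\ref{I}).

Introduce the scale $E$ and the dimensionless coupling $\eta$:
\[
E=|\epsilon|+\gamma+2\pi T,\qquad\eta=(\gamma_*/E)^{2-a}.
\]
The real part of $K$ is positive for ${\rm Re}\,z\ge0$, and
$K\to\Gamma(1-a)z^{a-1}$ for $|z|\gg T$. Hence $k\asymp\eta E$ and
$|k_{out}|\le Ck$. With $n_0=k_{out}/(\gamma+k)$ we choose
\begin{equation}\label{trial}
\begin{aligned}
\psi^0_0&=n_0\Omega,&\psi^0_q&=g(\beta_q-n_0)(h+z_q)^{-1}U_q\Omega,\\
\tilde\psi^0_0&=\frac{\Omega}{\gamma+k},&
\tilde\psi^0_q&=\frac{g}{\gamma+k}(h+\bar z_q)^{-1}U_q\Omega .
\end{aligned}
\end{equation}
Both residuals are neutral and orthogonal to $\Omega$:
\[
\begin{gathered}
R=g^2\sum_q(\beta_q-n_0)u_q(z_q),\qquad
\tilde R=-\frac{g^2}{\gamma+k}\sum_qu_q(\bar z_q),\\
u_q(z)=U_{-q}(h+z)^{-1}U_q\Omega-K(z)\Omega .
\end{gathered}
\]

To estimate $u=u_q(z)$, set $M=E$. In the charged sectors $h\ge\pi Ta$, so
$|h+z|\ge(h+E)/C$. Using (\ref{form}) twice, we find
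$\|h^{-1/2}(1-P)u\|\le CE^{a-3/2}$. At low energies neutrality helps. From
$[b_m,U_q]=qf_mU_q$ and $b_mh=(h+\omega_m)b_m$ we have
\[
b_mu=-qf_m\omega_m\,U_{-q}(h+z)^{-1}(h+z+\omega_m)^{-1}U_q\Omega ,
\]
so (\ref{form}) gives $\|Pb_mu\|\le Cf_m\omega_mE^{a-2}$. Therefore
\[
\|h^{-1/2}Pu\|^2=\sum_m\omega_m\|b_mh^{-1}Pu\|^2
\le\sum_{m\le N}\frac{\|Pb_mu\|^2}{\omega_m}\le CE^{2a-3}.
\]
Altogether,
\begin{equation}\label{res}
\|h^{-1/2}R\|^2\le Ck\eta,\qquad
\|h^{-1/2}\tilde R\|^2\le\frac{Ck\eta}{(\gamma+k)^2}.
\end{equation}
Since $A\ge h$ and $\langle\tilde\Psi^0,R\rangle=0$, Eq.~(\ref{var}) yields
\begin{equation}\label{kin}
I=\frac{\gamma k}{\gamma+k}\Big[\frac{k_{out}}k+O(\eta)\Big].
\end{equation}
The leading term is the familiar rate equation. What is new is that its error is
controlled for any $\gamma/k$, even at $T=0$. The same argument applies with $B$
replaced by $\Omega$, the trial vector being $\tilde\Psi^0$ with $g\to-g$ and
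$\bar z\to z$. It gives
\begin{equation}\label{G}
G\equiv\langle\Omega,L^{-1}\Omega\rangle=\frac1{\gamma+k}+O\Big(\frac{k\eta}{(\gamma+k)^2}\Big).
\end{equation}

Now we turn to slow relaxation. Near the threshold $\eta$ is then large, and
neither $\gamma$ nor $h$ damps the low-energy states efficiently. They are damped
because tunnelling carries them to higher energies. As in hypocoercive estimates
for kinetic equations~\cite{AAMN}, this is expressed by an inequality of
Poincar\'e type. For $M=E+\gamma_*$, any $\gamma\ge0$ and any vector $\Psi$,
\begin{equation}\label{poin}
\Delta^2M^{a-1}\|\Psi\|^2\le C\big(\langle\Psi,h\Psi\rangle+\|L\Psi\|_-^2\big),
\end{equation}
and the same holds for $L^\dagger$.

To prove it, put $w=\sum_{N<m\le2N}f_m^2$, so that $a/2\le w\le a$, and
$b_*^\dagger=w^{-1/2}\sum_{N<m\le2N}f_mb_m^\dagger$. Let $\Pi$ project the modes
$m>N$ on the two states with one or two quanta $b_*$ and nothing else. The last
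factor in (\ref{fact}) has amplitudes $q\sqrt w$ and $w/\sqrt2$ in these states.
For $P\Psi=(\psi_0,\psi_+,\psi_-)$ and $\Phi=\Pi JP\Psi$ we get
\begin{multline*}
\lambda^{-2}\|\Phi\|^2=w\|S_-\psi_+-S_+\psi_-\|^2+\frac{w^2}2\|S_-\psi_++S_+\psi_-\|^2\\
+(2w+w^2)\|\psi_0\|^2\ \ge\ w^2\|P\Psi\|^2 ,
\end{multline*}
by the parallelogram identity. The displacement $S_q$ carries the energy
$\sum_{m\le N}\omega_mf_m^2\le aM$, and the two quanta carry at most $4M$. Hence
$\|\Phi\|_+\le C\lambda\sqrt M\,\|P\Psi\|$. Because $P\Phi=0$,
\[
g\|\Phi\|^2=\langle\Phi,LP\Psi\rangle=\langle\Phi,L\Psi\rangle-\langle\Phi,L(1-P)\Psi\rangle .
\]
Since $\gamma$, $|\epsilon|$ and $\gamma_*$ do not exceed $M$, Eq.~(\ref{form})
gives
\[
\|L(1-P)\Psi\|_-^2\le C\|(1-P)\Psi\|_+^2\le2C\langle\Psi,h\Psi\rangle .
\]
Combining these relations, we obtain
$g\lambda\|P\Psi\|\le C\sqrt M\,(\|L\Psi\|_-+\langle\Psi,h\Psi\rangle^{1/2})$.
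This proves (\ref{poin}) for $P\Psi$. For $(1-P)\Psi$ it follows from
$\Delta^2M^{a-1}\le M$.

Let $L_0$ be the operator $L$ at $\gamma=0$ and $T>0$. It has a compact
resolvent. It has no eigenvalue on the imaginary axis, since the eigenvector
would obey $\langle\Psi,h\Psi\rangle=0$ and be proportional to $\Omega$, whereas
$J\Omega\ne0$. So the solution of (\ref{L}) forgets its initial value and tends
to $\Psi_{eq}=L_0^{-1}B$. Suppose we start from the Gibbs state of (\ref{H}), in
which $n(t)$ is constant. This adds vertices at imaginary times to (\ref{ser}).
By analytic continuation of (\ref{FF}), they only change the initial vector and
replace $\Omega$ in $B$ by a vector which relaxes to $\Omega$ under $e^{-ht}$.
Thus $\langle\Omega,\Psi_{eq}\rangle$ is the equilibrium hole number
$n_{eq}(\epsilon,T)$, as it should be for an impurity in contact with one
reservoir.

Substituting $B=L_0\Psi_{eq}$ into $n=\langle\tilde\Psi,B\rangle$, we obtain the
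exact relation
\begin{equation}\label{id}
n=n_{eq}(1-\gamma G)-\gamma\,\langle\tilde\Psi^\perp,(1-Q^2/2)\Psi^\perp_{eq}\rangle ,
\end{equation}
where $\perp$ denotes the part orthogonal to $\Omega$. Assume that
$\gamma\le|\epsilon|+2\pi T+\gamma_*$, and distinguish two cases.

If $|\epsilon|+2\pi T\ge\gamma_*$, the scales $E$ and $M$, taken with or without
$\gamma$, are all comparable, and $\Delta^2M^{a-1}\asymp k$. Apply (\ref{poin})
to the errors of the trial vectors (\ref{trial}), using (\ref{en}) and
(\ref{res}). The charged components of the trial vectors themselves are bounded
by (\ref{form}). Both contributions give
\[
\|\Psi_{eq}^\perp\|\le C\sqrt\eta,\qquad
\|\tilde\Psi^\perp\|\le\frac{C\sqrt\eta}{\gamma+k}.
\]
By (\ref{G}) and (\ref{id}), $n=[kn_{eq}+O(\gamma\eta)]/(\gamma+k)$, where
$\eta\asymp k/E$.

If $|\epsilon|+2\pi T<\gamma_*$, then $M\asymp\gamma_*\asymp\Delta^2M^{a-1}$.
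Since $\langle\Psi,h\Psi\rangle\le\|\Psi\|_+\|L\Psi\|_-$, Eq.~(\ref{poin}) implies
$\|\Psi\|_+\le C\|L\Psi\|_-$. We have $\|B\|_-\le C\sqrt M$ and
$\|\Omega\|_-=M^{-1/2}$, so $\|\Psi_{eq}\|\le C$ and
$\|\tilde\Psi\|\le C/\gamma_*$. Therefore $n=n_{eq}+O(\gamma/\gamma_*)$. In this
case also $k\ge\gamma_*/C$, so $k/(\gamma+k)=1+O(\gamma/\gamma_*)$.

In both cases the tunnelling current is
\begin{equation}\label{main}
I=\frac{\gamma k}{\gamma+k}\left[n_{eq}(\epsilon,T)+
O\Big(\frac{\gamma}{|\epsilon|+T+\gamma_*}\Big)\right].
\end{equation}
For larger $\gamma$ this remains true by (\ref{kin}). For $\epsilon\le0$ we have
$n_{eq}\ge1/2$. So at the threshold and on the whole open side the relative error
is at most $C\gamma/\gamma_*$, for any voltage, temperature and coupling to the
tip. On the closed side the error term is an absolute one.

At $T=0$ the function $n_{eq}$ is known from the Bethe ansatz~\cite{BA}. For
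$\epsilon>0$, with the energy scale fixed by the term of order $\Delta^2$,
\begin{equation}\label{neq}
\begin{gathered}
n_{eq}(\epsilon)=1-n_{eq}(-\epsilon)=\frac{i}{4\pi^{3/2}}
\int_{\frac12-i\infty}^{\frac12+i\infty}\!ds\,
\frac{\Gamma(-s)\,\Gamma\big(\frac12+(1-\frac a2)s\big)}{\Gamma(1-\frac a2s)}\,x^s,\\
x=\Gamma^2(1-a/2)\,(2\gamma_*/\epsilon)^{2-a}.
\end{gathered}
\end{equation}
Equations (\ref{k}), (\ref{main}) and (\ref{neq}) give the characteristic
explicitly. For $\gamma\ll\gamma_*$ the leading term near the threshold is a
monotonic step of height $\gamma$ and width $\gamma_*$.

The maximum lies far from this step. Let $T=0$, $\gamma\ll\gamma_*$ and
$v=-\epsilon\gg\gamma_*$. Then $k\simeq2\pi\Delta^2v^{a-1}/\Gamma(a)$, and the
pole at $s=1$ in (\ref{neq}) gives $1-n_{eq}\simeq\Gamma(2-a)\Delta^2v^{a-2}$.
The error of $I/\gamma$ in (\ref{main}) is smaller than $\gamma/(\gamma+k)$ by
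the factor $k/v\ll1$. As long as $k\gg\gamma$, we therefore have, with a small
relative error,
\[
1-\frac I\gamma\simeq\frac{\gamma\,\Gamma(a)}{2\pi\Delta^2}\,v^{1-a}+\Gamma(2-a)\Delta^2v^{a-2}.
\]
If $v\lesssim\gamma_*$ or $k\lesssim\gamma$, the left side stays away from zero,
so the maximum is not there. Minimizing over $v$, we find for
$\gamma/\gamma_*\to0$
\begin{equation}\label{peak}
\begin{gathered}
v_{max}\simeq\gamma_*\left[\frac{2\pi(2-a)\Gamma(1-a)}{\Gamma(a)}\,
\frac{\gamma_*}{\gamma}\right]^{1/(3-2a)},\\
1-\frac{I_{max}}\gamma\simeq(3-2a)\Gamma(1-a)\Big(\frac{\gamma_*}{v_{max}}\Big)^{2-a}.
\end{gathered}
\end{equation}
The plateau ends where $k\sim\gamma$, at
$v\sim\gamma_*(\gamma_*/\gamma)^{1/(1-a)}$. Only beyond this point does the power
law $I\propto v^{a-1}$ of Refs.~\cite{ML,AMPS} appear.

Equations (\ref{kin}) and (\ref{main}) leave uncovered only the region
$\gamma\sim\gamma_*\gtrsim|\epsilon|,T$. At the threshold it too can be treated
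in closed form, by the method of moments used for effective
diffusivities~\cite{AM}. Since $\beta_++\beta_-=1$, we have
$L\Omega=\gamma\Omega+B+B'$, where $B'$ is $B$ with $\beta_+$ and $\beta_-$
interchanged. The symmetry $b_m\to-b_m$, $Q\to-Q$ maps $B'$ to $B$ and $\epsilon$
to $-\epsilon$. Hence $n(\epsilon)+n(-\epsilon)=1-\gamma G$.

For $\epsilon=0$ put $Y=gA^{-1/2}JA^{-1/2}$ and $X=-Y^2\ge0$. Odd powers of $Y$
have zero vacuum average, so
\[
\gamma G=\langle(1+X)^{-1}\rangle,\qquad 2n=\langle X/(1+X)\rangle ,
\]
where the averages are taken in $\Omega$. By the Jensen and Cauchy--Schwarz
inequalities,
\[
\frac{\langle X\rangle^2}{\langle X\rangle+\langle X^2\rangle}\le2n\le
\frac{\langle X\rangle}{1+\langle X\rangle}.
\]
The first moment is $\langle X\rangle=k/\gamma$. The second is given by the
four-vertex product in (\ref{ser}):
\[
\langle X^2\rangle=\frac{k^2}{\gamma^2}\,\overline{\cosh(a\ln\rho)},\qquad
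\rho=1+\frac{\sinh\pi T\tau_1\,\sinh\pi T\tau_2}{\sinh\pi Ts\,\sinh\pi T(s+\tau_1+\tau_2)} .
\]
The bar denotes the average over independent positive $s,\tau_1,\tau_2$ with
densities proportional to $e^{-\gamma s}$ and
$e^{-\gamma\tau}(\!\sinh\pi T\tau)^{-a}e^{\gamma\tau/2}$, respectively.

From $\coth y\ge1/y$ and $\sinh y\ge y$ we get $\rho\le1+\tau_{12}/s$, where
$\tau_{12}=\tau_1\tau_2/(\tau_1+\tau_2)$. Replacing the density
$\gamma e^{-\gamma s}$ by $\gamma$, we obtain
\[
\overline{\cosh(a\ln\rho)}-1\le\gamma\,\overline{\tau_{12}}
\int_0^\infty\! dy\,\big[\cosh\big(a\ln(1+1/y)\big)-1\big]
=\frac{\gamma\,\overline{\tau_{12}}}2\,(1-\pi a\cot\pi a).
\]
The quantity $\tau_{12}$ increases with each $\tau_i$, and the factor
$(\pi T\tau/\sinh\pi T\tau)^a$ decreases with $\tau$. So $\overline{\tau_{12}}$
is largest at $T=0$. There the $\tau_i$ have gamma distributions, and
$\gamma\,\overline{\tau_{12}}=2(1-a)^2/(3-2a)$. Thus, for all $\gamma$,
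$\gamma_t$ and $T$, the threshold current obeys
\begin{equation}\label{thr}
\begin{gathered}
\frac12\,\frac{\gamma k}{\gamma+(1+\sigma_a)k}\le I(\epsilon=0)\le\frac12\,\frac{\gamma k}{\gamma+k},\\
\sigma_a=\frac{(1-a)^2(1-\pi a\cot\pi a)}{3-2a}.
\end{gathered}
\end{equation}
The function $\sigma_a$ equals $1/8$ at $a=1/2$, and its maximum, near $a=2/3$,
is below $0.15$. It vanishes at both ends of the interval. At $a=0$ the bounds
merge into the exact result $\gamma\Delta^2/(\gamma^2/4+2\Delta^2)$ of
Ref.~\cite{PL}. At $a\to1$ they merge into the free-electron result, with
$k=2\pi\Delta^2$.

In summary, for any exponent $0<a<1$:
i) if relaxation is slow, the current is the equilibrium hole number times the
series rate $\gamma k/(\gamma+k)$, with an error uniform in voltage and
temperature;
ii) there is then no power-law peak at the threshold, and the characteristic has
a plateau whose maximum lies at the distance
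$\gamma_*(\gamma_*/\gamma)^{1/(3-2a)}$ from it;
iii) for any ratio of the rates, the threshold current is fixed within $15\%$ by
Eq.~(\ref{thr}).
For $\gamma\sim\gamma_*\sim|\epsilon|$ we have no closed formula, only the exact
expression (\ref{exact}) with the error estimate (\ref{var}). The constants in
(\ref{kin}) and (\ref{main}) are not claimed to be uniform as $a\to0$ or $1$. A
spin-degenerate level and the case $a>1$ are not covered.

These results bear on the darkening of impurity images with increasing bias,
which was attributed in Ref.~\cite{AMPS} to the Coulomb singularity. For
$\gamma_*\gg\gamma$ this mechanism lowers the current only beyond $v_{max}$,
provided $v_{max}\ll D$. According to (\ref{peak}),
$v_{max}\propto\gamma_t^{2/(3-2a)}$, so the maximum should move to higher bias as
the tip approaches the surface, while its height stays close to $\gamma$. The
exponent $a$ can be taken from the tail $I\propto v^{a-1}$ measured with a
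retracted tip. The predicted exponent of the shift then has no free parameter.

\begin{thebibliography}{99}
\bibitem{ML} K.A. Matveev, A.I. Larkin, Phys. Rev. B {\bf 46}, 15337 (1992).
\bibitem{Geim} A.K. Geim et al., Phys. Rev. Lett. {\bf 72}, 2061 (1994).
\bibitem{Frahm} H. Frahm, C. von Zobeltitz, N. Maire, R.J. Haug, Phys. Rev. B {\bf 74}, 035329 (2006).
\bibitem{AMPS} P.I. Arseyev, N.S. Maslova, V.I. Panov, S.V. Savinov, JETP Lett. {\bf 76}, 287 (2002).
\bibitem{RN} K. Roszak, T. Novotn\'y, arXiv:1212.0780; N. Ubbelohde et al., Sci. Rep. {\bf 2}, 374 (2012).
\bibitem{RG} C. Karrasch, M. Pletyukhov, L. Borda, V. Meden, Phys. Rev. B {\bf 81}, 125122 (2010);
S. Andergassen, M. Pletyukhov, D. Schuricht, H. Schoeller, L. Borda, Phys. Rev. B {\bf 83}, 205103 (2011).
\bibitem{MA} P. Mehta, N. Andrei, Phys. Rev. Lett. {\bf 96}, 216802 (2006); A.B. Culver, N. Andrei, arXiv:2011.11253.
\bibitem{PL} V.V. Ponomarenko, I.A. Larkin, EPL {\bf 113}, 67004 (2016); EPL {\bf 125}, 67004 (2019).
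\bibitem{BSS} E. Boulat, H. Saleur, P. Schmitteckert, Phys. Rev. Lett. {\bf 101}, 140601 (2008).
\bibitem{GP} S.A. Gurvitz, Ya.S. Prager, Phys. Rev. B {\bf 53}, 15932 (1996).
\bibitem{SS} K.D. Schotte, U. Schotte, Phys. Rev. {\bf 182}, 479 (1969).
\bibitem{Leggett} A.J. Leggett et al., Rev. Mod. Phys. {\bf 59}, 1 (1987).
\bibitem{LLI} G.B. Lesovik, A.V. Lebedev, A.O. Imambekov, JETP Lett. {\bf 75}, 474 (2002);
P.P. Orth, A. Imambekov, K. Le Hur, Phys. Rev. B {\bf 87}, 014305 (2013);
N.A. Kamar, D.A. Paz, M.F. Maghrebi, arXiv:2305.00110.
\bibitem{BLZ} V.V. Bazhanov, S.L. Lukyanov, A.B. Zamolodchikov, Commun. Math. Phys. {\bf 177}, 381 (1996).
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, 1976), Chs. VI, VII, IX.
\bibitem{AAMN} D. Albritton, S. Armstrong, J.-C. Mourrat, M. Novack, arXiv:1902.04037.
\bibitem{BA} V.V. Ponomarenko, Phys. Rev. B {\bf 48}, 5265 (1993);
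G. Camacho, P. Schmitteckert, S.T. Carr, Phys. Rev. B {\bf 99}, 085122 (2019).
\bibitem{AM} M. Avellaneda, A.J. Majda, Commun. Math. Phys. {\bf 138}, 339 (1991).
\end{thebibliography}

\end{document}
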